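\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{An aggregation equation with quadratic diffusion: the exact range of convergence to equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the periodic aggregation equation with porous medium diffusion of exponent $m=2$. Chayes, Kim and Yao proved that all solutions converge when the interaction parameter $\theta$ is below a transitional value $\theta^\sharp$. We show that convergence to a single stationary state holds for all kernels and all bounded data if and only if $\theta\le\theta^\sharp$. In this range the estimates are uniform in the data. The rate is exactly the linearized one below $\theta^\sharp$, and is algebraic at $\theta^\sharp$, where exponential decay can fail. For every ratio $\theta/\theta^\sharp>1$ we construct a solution that has no limit, even modulo translations. Its kernel is a trigonometric polynomial, so the convergence theorem known for linear diffusion and analytic kernels does not extend to degenerate diffusion.
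\end{abstract}

\section{Introduction}

This paper concerns the large time behavior of weak solutions of
\begin{equation}\label{pde}
\rho_t=\Delta(\rho^2)+\theta\,\nabla\cdot(\rho\nabla(V*\rho))\quad\text{in }\T^d_L\times[0,\infty).
\end{equation}
Here $\T_L^d$ is the torus of side $L$, the kernel $V\in C^2(\T^d_L)$ is even, and $\theta>0$. The initial datum is a bounded probability density, and $\rho_0=L^{-d}$ denotes the uniform state. Eq.\eqref{pde} is the case $m=2$ of a family of models, with diffusion $\Delta(\rho^m)$, in which a population avoids crowding and interacts at a distance. It is the Wasserstein gradient flow of
\[
\mathcal F_\theta(\rho)=\int\rho^2+\frac\theta2\rho\,(V*\rho)\,dx=L^{-d}\sum_k\Big(1+\frac\theta2\hat V(k)\Big)|\hat\rho(k)|^2,
\]
where $\hat f(k)=\int fe^{-ik\cdot x}dx$ for $k\in\frac{2\pi}L\mathbb Z^d$. The uniform state ceases to be a minimizer when $\theta$ exceeds the value $\theta^\sharp\in(0,\infty]$ given by
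\[
1/\theta^\sharp=\tfrac12\sup_{k\ne0}\,(-\hat V(k)).
\]

Chayes, Kim and Yao \cite{CKY} proved that for $\theta<\theta^\sharp$ every solution tends to $\rho_0$ exponentially fast. Their rate can be brought arbitrarily close to the linearized one, and their prefactor depends on the datum through a compactness argument. For $\theta\ge\theta^\sharp$ they discuss the minimizers but not the dynamics. Carrillo and Gvalani \cite{CG} studied phase transitions for all $m>1$, and proved convergence to $\rho_0$ when it is the only stationary state. That hypothesis fails at $\theta^\sharp$, where the minimizers form a convex set of dimension at least two.

When stationary states are not isolated, the first question is whether the solution selects one of them. For linear diffusion and analytic kernels it does: Choi, Jeong and Seo \cite{CJS} proved this for every interaction strength by a \L ojasiewicz inequality. For degenerate diffusion, convergence is known for a prescribed drift \cite{BH} and for certain attractive kernels on the whole space (see, e.g., \cite{CHVY,D}). We answer the question for Eq.\eqref{pde} over the whole range of $\theta/\theta^\sharp$.

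\medskip
\noindent$\bullet$ {\it Convergence for $\theta\le\theta^\sharp$}\hspace{.2cm}
In Theorem \ref{conv} we show that every solution converges to a single minimizer, with constants that do not depend on the datum. For $\theta<\theta^\sharp$ the rate is that of the linearized equation, with no loss. For $\theta=\theta^\sharp$ it is algebraic, and Proposition \ref{slow} shows that an exponential estimate is false. For $\theta>\theta^\sharp$ the same proof gives convergence unless a vacuum of definite size forms. We use $\int\rho\log\rho$ as a second Lyapunov functional. This is a known device: Lin and Rigollet \cite{LR} use it to obtain energy decay $o(1/t)$ for kernels of positive type without diffusion. That rate just fails to give a trajectory of finite length, and we gain the missing power from the thinness of the sublevel sets of trigonometric polynomials.

\medskip
\noindent$\bullet$ {\it Failure of convergence for $\theta>\theta^\sharp$}\hspace{.2cm}
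Our main result, Theorem \ref{main}, gives for every $d$ and every ratio $\theta/\theta^\sharp>1$ a trigonometric polynomial $V$ and a solution with a continuum of limit points. To our knowledge no nonconvergent solution of Eq.\eqref{pde} was known, even for smooth $V$. The classical parabolic examples \cite{PR} rely on nonlinearities that are not analytic. Closer in spirit are the nonlocal ordinary differential equation of Park and Pego \cite{PP} and the horizontal gradient flows of polynomials in \cite{DKO}, though our mechanism is different.

We build a triangle of stationary states with a common support. The support contains three small ``tanks'', and the $j$th tank is filled to its rim exactly when the state lies on the $j$th side of the triangle. A slight excess of mass in the tanks pushes the state across the triangle. Near a side, the corresponding tank spills part of its excess, and this turns the force toward the next side. The excess decays geometrically from one turn to the next, but the state circulates forever.

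\medskip
The paper is organized as follows. Section 2 contains the convergence theorem. In Section 3 we record a comparison principle in one dimension and apply it at $\theta^\sharp$. Section 4 constructs the nonconvergent solution. The existence of the triangle of stationary states is proved in the Appendix.

\section{Convergence up to the Transition}

Put $W=\theta V/2$ and $Af=f+W*f$. In the time variable $2t$, which we use in all proofs and again call $t$, Eq.\eqref{pde} reads
\begin{equation}\label{eq}
\rho_t=\nabla\cdot(\rho\nabla\mu),\qquad \mu=A\rho=\rho+\Phi,\qquad\Phi=W*\rho .
\end{equation}
By \cite{BS}, bounded nonnegative data give a unique global weak solution, with $\rho\in C_tL^2$ and, locally in time, $\rho^2\in L^2_tH^1$ and $\rho_t\in L^2_tH^{-1}$. By \cite[Section 3]{CKY} it is bounded, and uniformly continuous on $\T^d_L\times[1,\infty)$. Its limit points as $t\to\infty$ therefore form a nonempty, compact and connected subset of $C(\T^d_L)$.

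In this section we add a constant to $W$ so that $A1=0$. The symbol $a_k=1+\hat W(k)$ tends to $1$, so $\mathcal K=\ker A$ is a finite dimensional space of trigonometric polynomials. We write $\rho=\bar\rho+u$ with $\bar\rho\in\mathcal K$ and $u\perp\mathcal K$. Then $\|\bar\rho\|_2\le C$, and $\|u\|_2$ is comparable to $\|\mu\|_2$. Set
\[
E=\frac12\int\rho\mu,\qquad D=\int\rho|\nabla\mu|^2,\qquad H=\int\rho\log\frac\rho{\rho_0},\qquad X=\int\nabla\rho\cdot\nabla\mu .
\]

\begin{lemma}\label{ident}
Weak solutions belong to $L^2_tH^1$ locally in time, and satisfy $H'=-X$ and $E'=-D$.
\end{lemma}
\begin{proof}
Let $\rho_\delta=\max(\rho,\delta)$. Since $\log\rho_\delta$ is a Lipschitz function of $\rho^2$, it is an admissible test function. The chain rule \cite[Lemma 1.5]{AL} gives
\[
\frac d{dt}\int\!\int_0^{\rho}\log\max(z,\delta)\,dz\,dx=-\int|\nabla\rho_\delta|^2+\nabla\rho_\delta\cdot\nabla\Phi\,dx.
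\]
Thus $\rho_\delta$ is bounded in $L^2_tH^1$, and $\delta\to0$ gives the first two claims. Testing with $\mu$ gives the third.
\end{proof}

\begin{lemma}\label{poinc}
For every nonnegative $\rho\in H^1$ of mass one and every $\delta>0$,
\begin{gather}
\|\mu\|_2^2\le CD/\delta+C|\{\rho\le\delta\}|^{1/d}\|\nabla\mu\|_2^2,\qquad
\|\nabla\mu\|_2^2\le2X+C\|\mu\|_2^2,\label{p1}\\
|\{\rho\le\delta\}|\le C\delta^{c}+\delta^{-2}\|u\|_2^2.\label{p2}
\end{gather}
The constants $c,C>0$ depend only on $W$, $L$ and $d$.
\end{lemma}
\begin{proof}
As $\mu$ has mean zero, $\|\mu\|_2\le C\|\nabla\mu\|_{2d/(d+1)}$. H\"older's inequality on $\{\rho>\delta\}$ and on $\{\rho\le\delta\}$ gives the first estimate. The second holds because $X=L^{-d}\sum_{a_k\ne0}|k|^2|\hat\mu(k)|^2/a_k$, and $1/a_k\ge\frac12$ with finitely many exceptions. Finally, $\{\rho\le\delta\}\subset\{|\bar\rho|\le2\delta\}\cup\{|u|\ge\delta\}$. The trigonometric polynomial $\bar\rho$ has bounded degree and mean $\rho_0$, so the Remez inequality gives $|\{|\bar\rho|\le2\delta\}|\le C\delta^c$.
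\end{proof}

\begin{lemma}\label{rate}
There is $\alpha=\alpha(W,L,d)>0$ with the following property. If $E\ge0$ along a solution and $\int_{t_0}^\infty\|\nabla\mu\|_2^2\,dt\le K$ for some $t_0\ge1$, then there is $\rho_\infty\in\mathcal K$ such that
\[
\|\rho(t)-\rho_\infty\|_2\le C(K,W,L,d)\,t^{-\alpha}\quad\text{for }t\ge4t_0.
\]
\end{lemma}
\begin{proof}
For $t\ge t_0$ there is $t'\in[t,2t]$ with $\|\nabla\mu(t')\|_2^2\le3K/t$ and $D(t')\le3E(t)/t$. Hence $E(2t)\le E(t')\le C\|\mu(t')\|_2^2\le C/t$. For $t\ge2t_0$ this gives $D(t')\le Ct^{-2}$. We now apply Lemma \ref{poinc} at time $t'$ with $\delta=t^{-1/4}$:
\[
E(2t)\le C\|\mu(t')\|_2^2\le Ct^{-7/4}+C(t^{-c/4}+t^{-1/2})^{1/d}\,t^{-1}\le Ct^{-1-2\alpha}.
\]
For $t\ge4t_0$ it follows that $\int_t^{2t}\sqrt D\le\sqrt{tE(t)}\le Ct^{-\alpha}$, and summing over dyadic intervals, $\int_t^\infty\sqrt D\le Ct^{-\alpha}$.

Since $|\partial_t\hat\rho(k)|\le|k|\sqrt D$, the finitely many modes with $a_k\le0$ converge at the rate $t^{-\alpha}$. Those with $a_k<0$ tend to zero, because $\|u\|_2^2$ is integrable in time. The squared norm of the modes with $a_k>0$ is at most a constant times the sum of $E$ and the squared norm of the modes with $a_k<0$.
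\end{proof}

\begin{theorem}\label{conv}
There are constants $C,\alpha,\delta_*>0$, depending only on $\theta,V,L,d$, such that every solution of Eq.\eqref{pde} has the following properties.
\begin{enumerate}
\item[(a)] If $\theta<\theta^\sharp$, then for $t\ge1$
\[
\|\rho(t)-\rho_0\|_2\le Ce^{-\lambda t},\qquad\lambda=\rho_0\min_{k\ne0}|k|^2\big(2+\theta\hat V(k)\big).
\]
\item[(b)] If $\theta=\theta^\sharp$, there is a minimizer $\rho_\infty$ of $\mathcal F_\theta$ such that $\|\rho(t)-\rho_\infty\|_2\le Ct^{-\alpha}$ for $t\ge1$.
\item[(c)] If $\theta>\theta^\sharp$, then either $\|\rho(t)-\rho_\infty\|_2=O(t^{-\alpha})$ for a stationary state $\rho_\infty$, or every limit point of $\rho(t)$ is a stationary state that vanishes on a set of measure at least $\delta_*$.
\end{enumerate}
Whenever $\rho(t)$ converges, it converges uniformly.
\end{theorem}
\begin{proof}
The last sentence follows from equicontinuity. Let $\theta\le\theta^\sharp$, so that all $a_k\ge0$. Then $E$ is comparable to $\|u\|_2^2$, and $X$ is comparable to both $\|\nabla u\|_2^2$ and $\|\nabla\mu\|_2^2$. By Jensen's inequality, $e^H\le L^d\|\rho\|_2^2\le C(1+X)$. So $H'\le1-e^H/C$, and $H(1)$ is bounded independently of the datum. Moreover
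\begin{equation}\label{uH}
\|u(t+1)\|_2^2\le C\int_t^{t+1}E\le C\int_t^\infty X\le CH(t).
\end{equation}
In particular $\|\rho(t)\|_2\le C$ for $t\ge2$. Lemma \ref{rate} with $t_0=1$ now gives (b), since the minimizers are the probability densities in $\mathcal K$.

In case (a) we have $u=\rho-\rho_0$ and $X\ge\lambda\|u\|_2^2/(2\rho_0)$. Taylor's formula and the Gagliardo--Nirenberg and Poincar\'e inequalities give
\[
H\le\frac{\|u\|_2^2}{2\rho_0}+C\int|u|^{2+1/d}\le\big(\lambda^{-1}+C\|u\|_2^{1/d}\big)X .
\]
Hence $H$ decays at some exponential rate for $t\ge2$, and so does $\|u\|_2$ by Eq.\eqref{uH}. Then $H'\le-(\lambda-C\|u\|_2^{1/d})H$ integrates to $H\le Ce^{-\lambda t}$. By Eq.\eqref{uH}, this is (a) in the original time variable.

For (c), note that the flux $\rho\nabla\mu=\frac12\nabla\rho^2+\rho\nabla\Phi$ is square integrable on $\T^d_L\times(0,\infty)$. If $\rho(t_n)\to\rho_*$ with $t_n\to\infty$, it follows that $\rho(t_n+\cdot)\to\rho_*$ uniformly on $\T_L^d\times[0,1]$, and that $\rho_*$ has zero flux. So $\rho_*$ is a stationary weak solution, and $D=X=0$ for $\rho_*$ by Lemma \ref{ident}. Letting $\delta\to0$ in Eq.\eqref{p1}, we find that either $\rho_*\in\mathcal K$ or $|\{\rho_*=0\}|\ge\delta_*$.

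These two conditions define disjoint closed sets of densities, so all limit points satisfy the same one. If they all lie in $\mathcal K$, then $\|u\|_2\to0$ and $E\downarrow0$. For a small fixed $\delta$ and large $t$, Lemma \ref{poinc} then gives $\|\nabla\mu\|_2^2\le4X+CD/\delta$. Since $H$ and $E$ are bounded, Lemma \ref{rate} applies.
\end{proof}

\section{Mass Comparison in One Dimension}

From now on $d=1$ and solutions are even. The mass and the period are immaterial: if $\rho$ solves Eq.\eqref{eq}, then $c\rho(\ell x,c\ell^2t)$ solves it with the kernel $\ell W(\ell x)$, which has the same Fourier coefficients. The mass function $U(x,t)=\int_0^x\rho$ satisfies
\begin{equation}\label{Ueq}
U_t=U_x(U_{xx}+\Phi_x).
\end{equation}
Comparison of mass functions is a standard tool (see, e.g., \cite{KY}). We need the following form, in which $\Phi$ is regarded as given.

\begin{lemma}\label{comp}
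Let $Z$ be Lipschitz on $[x_1,x_2]\times[t_1,t_2]$, with $Z_{xx}$ bounded. Suppose that $Z\le U$ for $t=t_1$ and for $x=x_1$. Suppose also that either $Z\le U$ for $x=x_2$, or $Z_x=0$ in a fixed neighborhood of $x_2$. If
\[
Z_x\ge0\quad\text{and}\quad Z_t\le Z_x(Z_{xx}+\Phi_x)\qquad\text{a.e. on }\{Z>U\},
\]
then $Z\le U$. The corresponding statement holds for supersolutions, with the roles of $x_1$ and $x_2$ exchanged.
\end{lemma}
\begin{proof}
Let $g=(Z-U)_+$. Then
\[
\frac d{dt}\int g^2\le\Big[(Z_x^2-U_x^2)g+\Phi_xg^2\Big]_{x_1}^{x_2}-\int_{\{g>0\}}(Z_x^2-U_x^2)(Z_x-U_x)-\int\Phi_{xx}g^2 .
\]
The first integral on the right is nonnegative. The boundary term vanishes unless $Z_x=0$ near $x_2$. In that case $g$ is nonincreasing near $x_2$, so the term is at most $Cg(x_2)^2\le C\int g^2$. Gronwall's inequality gives $g=0$.
\end{proof}

The same computation on the whole torus shows that $U(t)$ depends continuously on $U(0)$ in $L^2$, locally uniformly in $t$, for uniformly bounded densities.

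\begin{proposition}\label{slow}
Let $L=2\pi$ and $W=-\frac1\pi\cos x$, so that $\theta=\theta^\sharp$. There is a solution whose $L^2$ distance from the set of minimizers is at least $c(1+t)^{-2}$ for all $t$.
\end{proposition}
\begin{proof}
Take the mass to be $2\pi$. Then $\Phi=-a(t)\cos x$, where $a=\frac1\pi\int\rho\cos x$ is an increasing functional of $U|_{[0,\pi]}$. Minimizers have $a\le1$. For small $y>0$ let
\[
Z=b\int_0^x(\cos x'+\cos y)_+dx',\qquad b=\frac\pi{\sin y+(\pi-y)\cos y}=1+\frac{y^2}2+O(y^3),
\]
so that $Z=\pi$ on $[\pi-y,\pi]$. The value of $a$ for $Z$ is $b(1-(y-\sin y\cos y)/\pi)\ge b-y^3$. On $[0,\pi-y]$ we have $Z_{xx}+\Phi_x=(a-b)\sin x$ and
\[
\partial_yZ=b'(y)\Big(\sin x-\frac{x\sin y}{\pi-y}\Big)\ge cy\,x(\pi-y-x)\ge c'yZ_x\sin x .
\]
Let $\dot y=-2y^2/c'$ and $U=Z$ at $t=0$. As long as $a\ge b-2y^3$, the function $Z$ is a subsolution on $[0,\pi]$, and so $a\ge b-y^3$. By continuity, $a\ge b-y^3\ge1+y^2/4$ for all time.
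\end{proof}

\section{Nonconvergence beyond the Transition}

\begin{theorem}\label{main}
Let $d\ge1$, $L>0$ and $0<\theta^\sharp<\theta$ be given. There exist an even trigonometric polynomial $V$ with transitional value $\theta^\sharp$, and a bounded initial density, such that the solution of Eq.\eqref{pde} does not converge as $t\to\infty$. Its limit points form a continuum of stationary states, no two of which are translates of each other.
\end{theorem}

A solution in one dimension is also a solution in $d$ dimensions, with the kernel $L^{1-d}V(x_1)$ and the same $\theta^\sharp$. It is therefore enough to treat Eq.\eqref{eq} with $d=1$, any period and any mass, under the condition $\min_{k\ne0}\hat W(k)=-\Theta$, where $\Theta=\theta/\theta^\sharp>1$.

We will choose a small $\eta$, then a much smaller $\gamma$, and last the size of the initial perturbation. In this section the constants in $O(\cdot)$ are independent of all three choices. The constants $c,C$ may depend on $\eta$, but not on the other two.

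\subsection{A triangle of stationary states}

For a large $R$ let $L=10^7R$, and let $z_i=10^iR$ and $y_i=10^{i+3}R$ for $i=0,1,2$. Put
\[
I=(-\tfrac\pi2,\tfrac\pi2),\qquad J=[-2,4],\qquad T=(-1,0),\qquad S=(2,3).
\]
For small $r$ define
\[
B=\bigcup_i\pm(z_i+I),\qquad Q=\bigcup_j\pm(y_j+rJ),\qquad\Omega=B\cup\bigcup_j\pm\big(y_j+r(T\cup S)\big).
\]
We call $B$ the \emph{body} and the components of $Q$ the \emph{cells}. In the variable $\xi=(x-y_j)/r$, each cell contains a \emph{tank} $T$ and a \emph{sink} $S$.

On the body, our states will be modeled on the even functions, zero outside $B$, given for $x\in I$ by
\[
f_0^\circ(z_i+x)=\cos x,\qquad f_a^\circ(z_i+x)=\eta\,\delta_{ai}(\cos x+3\cos3x)\quad(a=1,2).
\]
The last two have integral zero on each component. For the cells, fix smooth functions $p,q,h$ on $J$ such that:
\begin{itemize}
\item $p=-\xi^2/4$ on $[-\frac12,\frac12]$, $p(-1)=0$, $p<0$ on $T$, $p<p(2)=p(3)$ on $S$, $p'<0$ on $[-2,-1]\cup(0,2]$, and $p'>0$ on $[3,4]$;
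\item $q=\xi$ on $[-\frac12,\frac12]$, $q$ is supported in $(-1,1)$, and $\int_Tq=0$;
\item $h$ is nonincreasing, $h=1$ on $[-2,1]$, and $h=0$ on $[2,4]$.
\end{itemize}
Let $e_0,e_1,e_2\in\R^2$ be unit vectors with sum zero. For $N\in\R^3$ put
\[
F_j(N)=3N_{j-1}-2N_j-N_{j+1}\qquad(j\in\mathbb Z/3\mathbb Z).
\]
Since $\sum_jF_j=0$, there are affine functions $\ell_j$ on $\R^2$, positive on the closed unit disc, such that
\begin{equation}\label{ell}
-e_i\cdot\sum_jN_j\nabla\ell_j=F_i(N)\quad\text{for all $i$ and $N$}.
\end{equation}
Fix $\sigma_*>0$, small depending only on $p$ and $q$. The model potential in the $j$th cell, for $s\in\R^2$, is
\[
\phi_j^{s,\circ}=p+(\tfrac13\sigma_*+e_j\cdot s)\,q+\eta^{-1}\ell_j(s)\,h .
\]

\begin{proposition}\label{real}
There is $R=R(\Theta)$ such that for all small $\eta,\gamma>0$ the following objects exist: numbers $r,\eps\in(0,\gamma)$, an even trigonometric polynomial $W$ with $\min_{k\ne0}\hat W(k)=-\Theta$ and $\|W\|_{C^4}=O(1)$, and even Lipschitz functions $f_0,f_1,f_2$ vanishing outside $\Omega$. With
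\[
\rho^s=f_0+s_1f_1+s_2f_2,\qquad\phi_j^s(\xi)=\eps^{-1}(W*\rho^s)(y_j+r\xi),
\]
they have these properties.
\begin{enumerate}
\item[(i)] On each component of $\Omega$, every $Af_a$ is constant, and $f_1,f_2$ have integral zero.
\item[(ii)] $\|f_a-f_a^\circ\|_{C^2(\overline B)}\le\gamma$, and $\|\phi^s_j-\phi_j^{s,\circ}\|_{C^2(J)}\le\gamma$ for $|s|\le1$.
\item[(iii)] $|\langle Ag,g\rangle-\langle A_0g,g\rangle|\le\gamma\|g\|_2^2$ for even $g\in L^2(B)$. Here $A_0\ge0$ is a finite rank perturbation of the identity that depends only on $\Theta$. Its null vectors with integral zero on each component are spanned by $f_1^\circ,f_2^\circ$.
\end{enumerate}
\end{proposition}

The proof is given in the Appendix. We denote the slope of the potential at the rim of the $j$th tank by
\[
\sigma_j(s)=(\phi_j^s)'(0)=\tfrac13\sigma_*+e_j\cdot s+O(\gamma).
\]
These affine functions define a triangle $\Sigma=\{\sigma_0,\sigma_1,\sigma_2\ge0\}$ in the open unit disc.

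Fix a cell and drop the index $j$. Let $w^s(\xi)=\eps^{-1}\rho^s(y_j+r\xi)$ and $\nu^s=(w^s+\phi^s)'$. By (i) and (ii) there is $c_0>0$, depending only on $p$ and $q$, such that for $s\in\Sigma$
\begin{equation}\label{cellprop}
\begin{gathered}
w^s\ge w_*,\quad\text{where } w_*=c_0\xi^2(1+\xi)\text{ on }T,\quad w_*=c_0(\xi-2)(3-\xi)\text{ on }S,\\
\nu^s=0\text{ on }T\cup S,\qquad|\nu^s-\sigma+\xi/2|\le\gamma\xi\text{ on }(0,\tfrac12),\\
\nu^s\le-c_0\text{ on }(-2,-1)\cup(\tfrac12,2),\qquad\nu^s\ge c_0\text{ on }(3,4).
\end{gathered}
\end{equation}
On the body, $\rho^s=(1+O(\eta))f_0^\circ$. So for $s\in\Sigma$, the function $\rho^s$ is a stationary state with positivity set $\Omega$. We write $U^s,\Phi^s,\mu^s$ for the associated functions.

Since $\Phi^s+\rho^s$ is constant on each component of $B$ and $\Phi^s$ is bounded in $C^3$, we can enlarge these components by a fixed amount to closed intervals, with union $B^+$, on each of which
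\begin{equation}\label{well}
c\le\Phi^s_x(x)/(x-x_*)\le C\quad\text{for some point $x_*$ near the center}.
\end{equation}
This property is stable under small $C^2$ perturbations of $\Phi^s$.

\medskip
\noindent{\it The initial data.} Choose $s(0)\in\Sigma$ with $\sigma_0=\sigma_*/8$ and $\sigma_1=\sigma_*/2$, and small positive numbers $N_j(0)$. The datum is even and equals $\rho^{s(0)}$ outside $Q$. In the $j$th cell it equals $\eps w$, where
\begin{equation}\label{data}
w=w^{s(0)}+N_j(0)\Big(\mathbf 1_T-\mathbf 1_S\,w^{s(0)}\Big/\int_Sw^{s(0)}\Big).
\end{equation}
Thus a little mass has been moved from each sink to its tank. Given a curve $s(t)$ in the interior of $\Sigma$, we define
\begin{equation}\label{runmin}
N_j(t)=\min\Big\{N_j(0),\ \min_{t'\le t}\sigma_j(s(t'))^2\Big\},\qquad n=N_0+N_1+N_2 .
\end{equation}
The barrier beyond the rim of a tank has height about $\sigma_j^2$. We show next that $N_j$ is, accordingly, the excess mass which the tank retains.

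\subsection{The overflow of a tank}

In a cell put $\rho=\eps w$, $\Phi=\eps\phi$ and $\tau=\eps t/r^2$. Eq.\eqref{Ueq} keeps its form in the variables $(\xi,\tau)$. Let
\[
M(\xi,\tau)=\int_{-2}^\xi\big(w-w^{s(\tau)}\big).
\]

\begin{lemma}\label{tank}
Suppose that on a time interval starting at $0$ no mass crosses the ends of the cell, $s$ is a Lipschitz curve in the interior of $\Sigma$, and
\[
|s_\tau|+\|(\phi-\phi^s)_\xi\|_\infty\le\gamma N .
\]
If $\eta$, $\gamma$ and $N(0)$ are small, then $|M|\le2N$ on $J$ and $|M-N|\le15\eta N$ on $[1,2]$.
\end{lemma}
\begin{proof}
We apply Lemma \ref{comp} to barriers $\int_{-2}^\xi w^s+Z$, and write $v=Z_\xi$. The function $\nabla_s\int_{-2}^\xi w^s$ vanishes outside $T\cup S$, and vanishes to second order at the four endpoints. So it is bounded by $Cw^s$. Where $v\ge-w^s/2$, the barrier is therefore a subsolution if
\begin{equation}\label{sub}
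Z_\tau\le(w^s+v)(v_\xi+\nu^s-\eta^2N),
\end{equation}
and a supersolution if
\begin{equation}\label{super}
Z_\tau\ge(w^s+v)(v_\xi+\nu^s+\eta^2N).
\end{equation}
Note also that $M=0$ at both ends of $J$, that $\sigma\ge\sqrt N$, and that $-N^{3/2}\le N_\tau\le0$.

\smallskip
\noindent{\it Step 1: lower bound in the tank.} On $[-1,1]$ take $Z=\int_{-1}^\xi v$, where
\[
v=(1-\eta)^2N+\eta^2N\xi\ \text{ on }T,\qquad v=\tfrac14\big(2(1-\eta)\sqrt N-\xi\big)_+^2\ \text{ on }[0,1].
\]
Then $Z_\tau\le0$. The last factor in Eq.\eqref{sub} is zero on $T$. Where $\xi>0$ and $v>0$, it is at least $(\eta-2\gamma)\sqrt N-\eta^2N>0$. We have $Z\le M$ initially, $M(-1,\tau)\ge0$, and $w^s+v=0$ on $[\frac12,1]$. Hence $M\ge Z$. Since $M$ is nondecreasing on $[-2,-1]$ and on $[0,2]$, we obtain
\[
M\ge0\ \text{ on }[-2,2],\qquad M\ge(1-2\eta)N\ \text{ on }[1,2].
\]

\noindent{\it Step 2: lower bound in the sink.} On $[2,4]$ take $Z=-\int_\xi^4v$, where $v=N(2\xi-5)$ on $S$ and $v=(N-\frac{c_0}2(\xi-3))_+$ on $[3,4]$. Thus
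\[
Z=-N(\xi-2)(3-\xi)-N^2/c_0\ \text{ on }S,\qquad Z=-v^2/c_0\ \text{ on }[3,4],
\]
and $Z\le0\le M$ initially and at both ends. Where $Z>M$ we have $M<0$, so $\int_2^\xi w^s\ge M(2,\tau)\ge N/2$, and hence $\xi-2\ge c\sqrt N$. At such points $v\ge-w^s/2$ and $Z_\tau\le C|N_\tau|(w^s+v)$, while the last factor in Eq.\eqref{sub} is at least $N$. So $M\ge Z\ge-N$.

\smallskip
\noindent{\it Step 3: the excess hardly grows.} Let $M^*(\tau)=\max_\xi M\ge0$. Fix $\tau_0$, and put $N_*=N(\tau_0)$ and $\delta=\eta^2N_*$. For $a=-1$ and $a=2$, let $v=\delta(a+1-\xi)$ on $[a,a+1]$ and $v=(\delta-\frac{c_0}2(a-\xi))_+$ on $[a-1,a]$. Let $v=0$ elsewhere. Then $Z=M^*(\tau_0)+\int_{-2}^\xi v$ satisfies Eq.\eqref{super} for $\tau\ge\tau_0$, so
\begin{equation}\label{static}
M^*(\tau)\le M^*(\tau_0)+2\eta^2N(\tau_0)\quad\text{for }\tau\ge\tau_0 .
\end{equation}

\noindent{\it Step 4: an overfull tank spills.} Suppose in addition that $\sigma^2=N_*$ and $M^*\le2N_*$ at time $\tau_0$. Put $\kappa=\eta^2N_*^{3/2}$ and $\tau_1=\tau_0+2N_*/\kappa$. On $[\tau_0,\tau_1]$,
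\begin{equation}\label{frozen}
|\sigma-\sqrt{N_*}|\le4\gamma\eta^{-2}\sqrt{N_*}\le\eta^2\sqrt{N_*}.
\end{equation}
We use a barrier that carries the flux $\kappa$ over the rim. Define a continuous $v$ on $[-2,3]$ by
\begin{align*}
v&=\eta N_*+\tfrac14\big(2(1+3\eta)\sqrt{N_*}-\xi\big)_+^2&&\text{on }[0,2],\\
v'&=-\delta-\kappa/(N_*+w_*)&&\text{on }T,\\
v'&=-\delta-\kappa/(\tfrac12\eta N_*+w_*)&&\text{on }S,\\
v&=\max\{\eta N_*,\ v(-1)+\tfrac{c_0}2(\xi+1)\}&&\text{on }[-2,-1].
\end{align*}
The variation of $v$ is $\delta+O(\kappa N_*^{-1/2})$ on $T$ and $\delta+O(\kappa|\log(\eta N_*)|)$ on $S$. Both are $O(\eta^2N_*)$. Hence $v\ge N_*$ on $T$, $v\ge\eta N_*/2$ on $S$, and
\[
\int_{-2}^3v\le\big((1+3\eta)^2+5\eta+O(\eta^2)\big)N_*\le(1+12\eta)N_* .
\]
Outside $T\cup S$ we have $v\ge\eta N_*$ and, by Eqs.\eqref{cellprop} and \eqref{frozen}, $v'+\nu^s+\delta\le-\eta\sqrt{N_*}$. So the right side of Eq.\eqref{super} is at most $-\kappa$ throughout $[-2,3]$, and
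\[
Z=2N_*-\kappa(\tau-\tau_0)+\int_{-2}^\xi v
\]
is a nonnegative supersolution for $\tau_0\le\tau\le\tau_1$. As $M\le0$ on $[3,4]$, we conclude that $M^*(\tau_1)\le(1+12\eta)N_*$.

\smallskip
\noindent{\it Step 5: conclusion.} Initially $M^*=N$. Suppose that $M^*=(1+15\eta)N$ for the first time at $\tau_2$. Eq.\eqref{static} with $\tau_0=0$ forces $N(0)>(1+\eta)N(\tau_2)$. Let $\tau_0$ be the first time at which $N=(1+\eta)N(\tau_2)$. Then $\sigma^2=N$ at $\tau_0$, so Step 4 applies, and $\tau_1<\tau_2$ by Eq.\eqref{frozen}. Steps 3 and 4 give
\[
M^*(\tau_2)\le(1+12\eta+2\eta^2)(1+\eta)N(\tau_2),
\]
which is a contradiction.
\end{proof}

\subsection{The motion along the triangle}

We define $s(t)$ by an orthogonality condition, as is usual in modulation arguments. For $a,b\in\{1,2\}$ let
\[
\Psi_a=\int_0^xf_a,\qquad\chi_a^s=\mathbf 1_B\Psi_a/\rho^s,\qquad G_{ab}(s)=\int\Psi_a\chi^s_b .
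\]
Since $\Psi_a$ vanishes to second order on $\partial B$, the function $\chi_a^s$ is Lipschitz and vanishes on $\partial B$. By Proposition \ref{real}(ii), $G=g_*\eta^2(\mathrm{Id}+O(\eta))$ with an absolute constant $g_*>0$. We impose
\begin{equation}\label{orth}
\int(U-U^s)\chi^s_a=0,\qquad a=1,2 .
\end{equation}
If $U=U^{s'}+e$ with $s'\in\Sigma$, this reads $s=s'+G(s)^{-1}\int e\chi^s$. For small $e$ it has a unique solution in the unit disc, which depends smoothly on $U$. At $t=0$ the solution is the point $s(0)$ chosen above.

\begin{proposition}\label{reduce}
Let $\eta$, $\gamma$ and $n(0)$ be small, and $\min_jN_j(0)>n(0)/30$. As long as $\min_jN_j\ge n/30$, the curve $s(t)$ is defined and stays in the interior of $\Sigma$, and
\[
\|U-U^{s}\|_\infty\le Cn,\qquad\frac d{dt}\sigma_j(s)=c_*\big(F_j(N)+O(\eta n)\big),
\]
where $c_*=2\eps^2r/(g_*\eta^3)$.
\end{proposition}
\begin{proof}
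Let $u=\rho-\rho^s$. Subscripts $B$ and $Q$ denote restriction to $B^+$ and to $Q$. On each component of $B^+$, let $c^s$ be the value of $\mu^s$ on the corresponding component of $B$. Then $\mu^s-c^s\ge c\operatorname{dist}(x,B)$ on $B^+$. Put
\[
P=\int_{B^+}(\mu^s-c^s)\rho,\qquad Y^2=\|u_B\|_2^2+P,\qquad\beta=\|U-U^s\|_{L^1(Q)}.
\]
We argue by continuity, assuming that
\begin{equation}\label{boot}
Y+\beta\le K\eps r^2n,\qquad\|U-U^s\|_\infty\le\delta_0 .
\end{equation}
Here $K$ is large and independent of $\gamma$, while $\delta_0$ is small depending on $\eps$ and $r$. We take $Kn(0)\ll\delta_0$. Both inequalities are strict at $t=0$, where $Y=0$.

\smallskip
\noindent{\it Step 1: confinement.} Each component of $B^+\cup Q$ ends on the right with an interval $[x_1,x_2]$ on which $U^s$ equals a constant $U^*$, independent of $s$, and $\Phi^s_x>0$. For small $\delta_0$ we have $\Phi_x\ge c_1>0$ there, with $c_1$ depending on $\eps$ and $r$. Let $\bar x$ be the midpoint. Lemma \ref{comp} applies to $U^*-\frac{c_1}2(\bar x-x)_+^2$ and gives $U(\bar x,t)\ge U^*$. In the same way, $U\le U^*$ near the left end of the next component. So $U\equiv U^*$ in between. Thus $\rho$ is supported in the interior of $B^+\cup Q$, and $u$ has integral zero on each component. In particular,
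\begin{equation}\label{small}
\|W*u_B\|_{C^2}\le CY,\qquad\|W*u_Q\|_{C^2}\le C\beta,\qquad\|W*f_{a,Q}\|_{C^2}\le C\eps r^2\quad(a=1,2).
\end{equation}
The last bound uses that $f_a$ has integral zero on each cell.

\smallskip
\noindent{\it Step 2: the equation for $s$.} Differentiate Eq.\eqref{orth}, using $U_t=\rho\mu_x$ and $\mu_x=(Au)_x$ on $B$. Up to an error of size $C|\dot s|Y$,
\[
(G\dot s)_a=\int_B(Au)_x\Psi_a+\int_Bu\,(u+W*u)_x\,\chi_a^s .
\]
After an integration by parts, the second integral is bounded by $C(Y+\beta)^2$. The first equals
\[
-\langle u,Af_{a,B}\rangle=-\langle u_Q,W*f_a\rangle-\langle u_B,Af_a\rangle+\langle u,W*f_{a,Q}\rangle .
\]
The function $Af_a$ is Lipschitz and constant on each component of $B$, so $|\langle u_B,Af_a\rangle|\le CP$. The last term is at most $C\eps r^2(Y+\beta)$. Since $Y+\beta\le\eps r^2$, we obtain
\begin{equation}\label{sdot}
|\dot s|\le C\beta+C\eps r^2Y,\qquad|(G\dot s)_a+\langle u_Q,W*f_a\rangle|\le C\eps r^2(Y+\beta).
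\end{equation}
By Eqs.\eqref{boot}--\eqref{sdot}, in each cell $|s_\tau|+\|(\phi-\phi^s)_\xi\|_\infty\le CKr^3n\le\gamma N_j$. Lemma \ref{tank} therefore applies, and gives $\beta\le24\eps r^2n$.

\smallskip
\noindent{\it Step 3: coercivity on the body.} Splitting at distance $Y^{2/3}$ from $B$, we find $\int_{B^+\setminus B}\rho\le CY^{4/3}$. Let $g=u\mathbf 1_B$. Its integrals over the components of $B$ are then at most $CY^{4/3}$ in size. By Eq.\eqref{orth}, so are its integrals against primitives of $\chi_1^s$ and $\chi_2^s$. As $G$ is invertible, these functionals control the null space of $A_0$. Proposition \ref{real}(iii) gives $\langle Ag,g\rangle\ge c\|g\|_2^2-CY^{8/3}$, and hence
\begin{equation}\label{coer}
\langle Au_B,u_B\rangle\ge c\|u_B\|_2^2-CY^{7/3}.
\end{equation}
Note that $P=\langle\mu^s,u_B\rangle$. So the quantity $\mathcal E=\frac12\langle Au_B,u_B\rangle+\langle\mu^s,u_B\rangle$ is comparable to $Y^2$.

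\smallskip
\noindent{\it Step 4: dissipation on the body.} Let $D_B=\int_{B^+}\rho\mu_x^2$ and $\mathcal G(f)=\int_{B^+}\frac12f^2+\Phi f$. We claim that
\begin{equation}\label{lsi}
\mathcal G(\rho)-\mathcal G(f)\le CD_B
\end{equation}
for every $f\ge0$ with the same mass as $\rho$ on each component. On $\R$ with $\Phi=z^2/2$, this is the entropy dissipation inequality for the porous medium equation \cite{CT,O}. There $C=\frac12$, and the minimizer is $(b-z^2/2)_+$ with $b$ fixed by the mass.

We transfer it by the argument of Holley and Stroock \cite{HS}. By Eq.\eqref{well}, on each component $\Phi=\min\Phi+z^2/2$ for a bi-Lipschitz coordinate $z(x)$. For every constant $b$, the density $e_b(f)=\frac12f^2+(\Phi-b)f+\frac12(b-\Phi)_+^2$ is nonnegative. The contribution of the component to the left side of Eq.\eqref{lsi} is thus at most $\int e_b(\rho)\,dx\le C\int_\R e_b(\rho)\,dz$, with $\rho$ extended by zero. Choose $b$ so that $(b-\Phi)_+$ and $\rho$ have the same mass in the variable $z\in\R$. Then the last integral is at most $\frac12\int\rho(\rho_z+z)^2dz\le CD_B$, which proves the claim.

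Take $f=\rho-\vartheta u_B$ with a small constant $\vartheta\in(0,1)$. Then
\[
CD_B\ge\vartheta\big(P+\langle Au_B,u_B\rangle+\langle W*u_Q,u_B\rangle\big)-\tfrac12\vartheta^2\|u_B\|_2^2 .
\]
With Eqs.\eqref{small} and \eqref{coer}, this gives $Y^2\le C(D_B+\beta^2)$.

\smallskip
\noindent{\it Step 5: closing the estimates.} At fixed $\rho$ we have $\partial_{s_a}\mathcal E=\langle W*f_{a,Q},u_B\rangle$. Therefore
\[
\dot{\mathcal E}\le-\int_{B^+}\rho\mu_x(\mu-W*u_Q)_x+C|\dot s|Y\le-c\mathcal E+C\beta^2\le-c\mathcal E+C(\eps r^2n)^2 .
\]
Since $\mathcal E(0)=0$ and $|\dot n|\le Cn^{3/2}$, it follows that $Y\le C\eps r^2n$, with $C$ independent of $K$. Together with Lemma \ref{tank} this gives $\|U-U^s\|_\infty\le Cn$. So both bounds in Eq.\eqref{boot} are improved. Moreover $|\dot\sigma_j|\le CN_j\le C\sigma_j^2$, so $s$ cannot reach $\partial\Sigma$ in finite time.

Finally, $h'$ is supported in $[1,2]$ and has integral $-1$. By Lemma \ref{tank},
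\[
-\langle u_Q,W*f_a\rangle=2\eps^2r\sum_j\int_JM_j\,\partial_{s_a}(\phi_j^s)'\,d\xi=\frac{2\eps^2r}\eta\Big(-\sum_jN_j\,\partial_{s_a}\ell_j+O(\eta n)\Big).
\]
The error in Eq.\eqref{sdot} is at most $CK\eps^2r^4n$, which is negligible. The equation for $\sigma_j$ now follows from Eq.\eqref{ell}.
\end{proof}

\subsection{Perpetual circulation}

Rescale time by $c_*$. Then $|\dot\sigma_j-F_j|\le\eta_1n$, where $\eta_1$ is a fixed multiple of $\eta$, and $\sum_j\sigma_j=\sigma_*+O(\eta)$. By Eq.\eqref{runmin}, for a.e. $t$,
\begin{equation}\label{key}
\dot N_j<0\quad\Longrightarrow\quad\dot\sigma_j<0\quad\Longrightarrow\quad F_j\le\eta_1n .
\end{equation}
We say that the solution is \emph{in position $j$ with ratio $\varrho$} if
\[
\sigma_{j+1}=\sigma_*/2,\qquad\sigma_j\le\sigma_*/8,\qquad|F_j|\le50\eta_1N_j,\qquad N_j/N_{j-1}=\varrho .
\]

\begin{lemma}\label{turn}
Suppose that Proposition \ref{reduce} applies up to time $t_0$, when the solution is in position $j$ with ratio $\varrho\in[0.45,0.55]$. Then it applies up to a later time $t_1$, when the solution is in position $j+1$ with ratio
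\[
\varrho'=\frac32-\frac1{2\varrho}+O(\eta).
\]
If $t_0$ depends continuously on the initial datum, then so do $t_1$ and $\varrho'$.
\end{lemma}
\begin{proof}
We may take $j=0$. Put $\bar N=N_0(t_0)$ and $b=1/\varrho\in[1.8,2.23]$. At time $t_0$,
\[
(N_0,N_1,N_2)=\bar N\,(1,\ 3b-2+O(\eta),\ b).
\]
From then on $n\le8\bar N$, so the errors $|\dot\sigma_i-F_i|$ are at most $\omega=8\eta_1\bar N$. We will see that $\sigma_2>\sigma_*/4$ until $t_1$, so that $N_2$ is constant. By Eq.\eqref{key}, $N_0$ decreases only while $2N_0\ge3N_2-N_1-\omega$. As $N_1$ is nonincreasing, this gives $N_0=(1+O(\eta))\bar N$. Likewise $N_1$ decreases only while $2N_1\ge3N_0-N_2-\omega$, so
\[
N_1\ge\big(\tfrac12(3-b)-O(\eta)\big)\bar N\ge0.38\bar N .
\]
Thus $\min_iN_i>n/30$ persists. The motion has three stages.

First, while $\sigma_1^2>N_1(t_0)$, we have
\[
(\dot\sigma_0,\dot\sigma_1,\dot\sigma_2)=7(b-1)\bar N\big((0,-1,1)+O(\eta)\big).
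\]
This stage ends with $\sigma_1=O(\sqrt{\bar N})$ and $\sigma_2\ge\frac45\sigma_*$.

Next, while $F_1<-2\omega$, we have $\dot\sigma_1\le-\omega$. Since $\sigma_1>0$, this stage lasts for a time $O(\sqrt{\bar N}/\omega)$. During it $s$ moves by $O(\sqrt{\bar N}/\eta)$, which is as small as we please. At its end $F_1=-2\omega$, and from then on $N_1=(\frac12(3-b)+O(\eta))\bar N$.

In the last stage $F_0=(\frac72(b-1)+O(\eta))\bar N>\omega$, so $N_0$ is constant. Hence $F_1$ is nondecreasing, and by Eq.\eqref{key} it cannot exceed $\omega$. So $|F_1|\le2\omega\le50\eta_1N_1$, and
\[
(\dot\sigma_0,\dot\sigma_1,\dot\sigma_2)=\tfrac72(b-1)\bar N\big((1,0,-1)+O(\eta)\big).
\]
Thus $\sigma_2$ reaches $\sigma_*/2$ at a time $t_1$ when $\sigma_1=O(\eta)$. This is position $1$, with the stated ratio.

The time $t_1$ is the first time at which $\sigma_2=\frac12\sigma_*$ after $\sigma_2$ has risen through $\frac34\sigma_*$. Both crossings are transversal, so $t_1$ and $\varrho'$ depend continuously on the datum.
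\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use a shooting argument. For a small fixed $\delta>0$ and $\varrho_0\in\mathcal I_0=[0.45,0.55]$, take $N(0)=\delta(\varrho_0,\,3-2\varrho_0,\,1)$ in Eq.\eqref{data}. The solution starts in position $0$ with ratio $\varrho_0$.

The map $\varrho\mapsto\frac32-\frac1{2\varrho}$ sends $0.45$ below $0.39$ and $0.55$ above $0.59$. Lemma \ref{turn} and the intermediate value theorem therefore give nested closed intervals $\mathcal I_0\supset\mathcal I_1\supset\cdots$ with the following property. For $\varrho_0\in\mathcal I_k$ the solution reaches position $k$ (mod $3$) at a time $t_k$ with a ratio $\varrho_k$. Both are continuous in $\varrho_0$, and $\varrho_k$ maps $\mathcal I_k$ onto $\mathcal I_0$.

Choose $\varrho_0\in\bigcap_k\mathcal I_k$. Then $\sigma_1=\sigma_*/2$ at the times $t_{3k}$, and $\sigma_1\le\sigma_*/8$ at the times $t_{3k+1}$. As $\dot s$ is bounded, $t_k\to\infty$, so $s(t)$ has no limit. All ratios are at most $0.55$, so $n(t)\to0$. By Proposition \ref{reduce}, the limit points of $\rho(t)$ are exactly the states $\rho^s$ with $s$ a limit point of $s(t)$, and they form a continuum. These states are distinct and have the same positivity set $\Omega$. No nontrivial translation preserves $\Omega$, so no two of them are translates.
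\end{proof}

\begin{remark}
The kernel in Theorem \ref{main} depends on $\theta/\theta^\sharp$, and both it and the datum are specially chosen. We do not know whether all solutions converge for a generic kernel, or whether Theorem \ref{main} holds for $m\neq2$. We also do not determine the best exponent in Theorem \ref{conv}(b). By Proposition \ref{slow}, it cannot in general exceed $2$.
\end{remark}

\section{Appendix: Proof of Proposition \ref{real}}

\noindent{\it Step 1: a smooth kernel for the body.} Let $P_0=\frac2\pi\cos x$ and $P_1=P_2=P=\frac2\pi(\cos x+\cos3x)$. Let $\zeta\ge0$ be a fixed even cutoff function, equal to $1$ on $[-\pi,\pi]$. We claim that for each $\vartheta>0$ there is an even $K\in C_c^\infty(\R)$ with $K=-P$ on $[-\pi,\pi]$ and $\hat K\ge-1-\vartheta$.

For $\ell>\pi$ put $P^\ell(x)=\frac\pi\ell P(\frac{\pi x}\ell)$. The distribution
\[
\mathcal D=\sum_{k\in\mathbb Z}(-1)^k\delta_{k\ell}-P^\ell=\frac1\ell\sum_{k\text{ odd},\ |k|\ge5}e^{ik\pi x/\ell}
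\]
is positive definite. Let $\chi\in C^\infty_c$ be even and positive definite with $\chi(0)=1$. Let $\omega$ be an even mollifier, supported in $|x|<\ell-\pi$, with $0\le\hat\omega\le1$. Then $\omega*(\chi\mathcal D)-\omega$ has Fourier transform at least $-1$, and equals $-\omega*(\chi P^\ell)$ on $[-\pi,\pi]$. We obtain $K$ by adding $\zeta\,(\omega*(\chi P^\ell)-P)$, which is small in $L^1$ when $\ell$ is close to $\pi$ and $\chi$ is sufficiently dilated.

Let $R$ be ten times a radius containing the supports of $K$ and $\zeta$. The points $0$, $\pm2z_i$, $\pm z_i\pm z_k$ $(i<k)$, $\pm y_j\pm z_i$ and $L/2$ are at mutual distances at least $R$. Put
\[
W_0=(1-\vartheta)K-\vartheta\sum_{i,\pm}(\zeta P_i)(\,\cdot\pm2z_i)+\alpha_0\,\zeta(\,\cdot-L/2).
\]
For $\alpha_0=0$ and small $\vartheta$, we have $\sup_{k\ne0}(-\hat W_0(k))\le1+O(\vartheta)<\Theta$. This supremum is convex in $\alpha_0$ and tends to infinity as $\alpha_0\to\infty$. We choose $\alpha_0>0$ so that it equals $\Theta$. It is strictly increasing near this value, also after a small perturbation of $W_0$.

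On even functions in $L^2(B)$, let $A_0$ be the operator $g\mapsto(g+W_0*g)|_B$. It acts separately on each interval $z_i+I$, by
\[
g\mapsto g-(1-\vartheta)\int_IP(x-x')g(x')\,dx'-\vartheta\int_IP_i(x+x')g(x')\,dx' .
\]
The functions $\cos x,\sin x,\cos3x,\sin3x$ are orthogonal in $L^2(I)$. They are eigenfunctions, with eigenvalues $0,2\vartheta,0,2\vartheta$ if $i=1,2$, and $0,2\vartheta,\vartheta,\vartheta$ if $i=0$. On their orthogonal complement $A_0$ is the identity. So $A_0f_a^\circ=0$, and $A_0$ has the properties stated in (iii).

\medskip
\noindent{\it Step 2: reduction to finitely many equations.} Let $\mathcal H$ be the space of even functions in $L^2(\Omega)$ that have integral zero on each component and are orthogonal to $f_1^\circ,f_2^\circ$. Let $g_a=f^\circ_a$ on $B$. On each tank or sink let $g_1=g_2=0$, and let $g_0$ be $\eps$ times the mean of $p(\text{endpoint})-p$. For $W$ near $W_0$ and small $r$, the operator $A$ is uniformly coercive on $\mathcal H$, since the interactions involving $Q$ have norm $O(\sqrt r)$. Hence there is a unique
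\[
f_a\in g_a+\mathcal H\quad\text{with}\quad Af_a\perp\mathcal H .
\]
It is smooth on the closure of each component. Let $v^\pm_{ai}$ be its boundary value at $z_i\pm\frac\pi2$. We require the following numbers to vanish:
\begin{enumerate}
\item[(B)] the five numbers $\langle Af_a,f_b\rangle$ with $a\le b$ and $b\ge1$, the nine numbers $v^-_{ai}$, and the six numbers $v^+_{ai}$ with $a\le i$;
\item[(Q)] the $36$ boundary values of the functions $f_a/\eps$ at the ends of the tanks and sinks.
\end{enumerate}
Suppose they do. Then $Af_a$ is also orthogonal to $f_1^\circ,f_2^\circ$, so it is constant on each component. This is (i).

The three remaining boundary values vanish automatically. Indeed, $f_a''=-W''*f_a$ on $\Omega$, so $\int_\Omega(f_af_b''-f_bf_a'')=0$. After an integration by parts, this says that the matrix $v^+\mathsf K^{\mathsf T}$ is symmetric, where $\mathsf K_{ai}=-f_a'(z_i+\frac\pi2)$. For the functions $f_a^\circ$ the matrix $\mathsf K$ is
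\[
\mathsf K_0=\begin{pmatrix}1&1&1\\0&-8\eta&0\\0&0&-8\eta\end{pmatrix}.
\]
Since $v^+$ is strictly lower triangular, so is $v^+\mathsf K_0^{\mathsf T}$, and its symmetry would force $v^+=0$. Injectivity is an open condition, so the same holds for $\mathsf K$ near $\mathsf K_0$. Thus the $f_a$, extended by zero, are Lipschitz.

\medskip
\noindent{\it Step 3: the equations {\rm(B)} are independent.} In this step we omit the cells, so that $\Omega=B$. At $W_0$ we have $f_a=f_a^\circ$, and the twenty numbers (B) vanish. We claim that their differentials with respect to $W$ are linearly independent.

In an even direction $\dot W$, the derivative of $\langle Af_a,f_b\rangle$ is $\langle\dot W*f_a^\circ,f_b^\circ\rangle$. The derivative of $f_a$ is $-\dot W*f_a^\circ$ plus a finite rank operator with bounded kernel applied to $\dot W*f_a^\circ$. A linear relation among the differentials therefore takes the form
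\begin{equation}\label{rel}
\sum_af_a^\circ*\Gamma_a=0 .
\end{equation}
Here $\Gamma_a$ is even, and is the sum of a bounded function and of atoms of weight $c^\pm_{ai}$ at $z_i\pm\frac\pi2$ and at their mirror images. Up to a common factor, $c^\pm_{ai}$ is the coefficient of $v^\pm_{ai}$ in the relation. In particular $c^+$ is upper triangular.

The measure $(f_a^\circ)''$ has atoms of weight $(\mathsf K_0)_{ai}$ at the four points $\pm z_i\pm\frac\pi2$. Differentiate Eq.\eqref{rel} twice. The atoms at $z_i+z_k\pm\pi$ show that both matrices $\mathsf K_0^{\mathsf T}c^\pm$ are antisymmetric. The atoms at $z_i-z_k+\pi$ show that $(\mathsf K_0^{\mathsf T}c^-)_{ik}+(\mathsf K_0^{\mathsf T}c^+)_{ki}=0$ for $i\ne k$. Hence $c^-=c^+$. Moreover $c^+\mathsf K_0^{-1}$ is both antisymmetric and upper triangular, so $c^\pm=0$.

The relation now reads $\sum\Lambda_{ab}f_a^\circ*f_b^\circ=0$ with $\Lambda$ symmetric. The atoms of its fourth derivative at $z_i+z_k+\pi$ give $\mathsf K_0^{\mathsf T}\Lambda\mathsf K_0=0$. So $\Lambda=0$, and the claim is proved.

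We can therefore choose smooth even $W_1,\dots,W_{20}$, supported within distance $1$ of $\overline B-\overline B$, such that for $W_\lambda=W_0+\sum\lambda_iW_i$ the map from $\lambda$ to the numbers (B) is a diffeomorphism near $\lambda=0$. We call the corresponding functions $f_a^\lambda$.

\medskip
\noindent{\it Step 4: the potentials in the cells.} Write $\phi_j^{s,\circ}=\phi_{j0}+s_1\phi_{j1}+s_2\phi_{j2}$. For a function $\varphi$ on $J$ define, on each of $T$ and $S$,
\[
w_a[\varphi]=\eps^{-1}g_a+(\text{mean of }\varphi)-\varphi .
\]
By the choice of $p,q,h$, the four boundary values of $w_a[\phi_{ja}]$ vanish. These values are affine in $\varphi$, and the linear part is bijective on some four dimensional space $\mathcal P$ of polynomials. So there are polynomials $\tilde\phi_{ja}$, within $\gamma/10$ of $\phi_{ja}$ in $C^2$, for which the boundary values still vanish. We use $\varphi_{ja}\in\tilde\phi_{ja}+\mathcal P$ as parameters. Let $\bar k\ge2$ bound their degrees, and set $\eps=r^{\bar k+1}$. From here on, $O(\cdot)$ refers to $r\to0$ with $\eta$ and $\gamma$ fixed.

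Consider smooth even kernels $W_c$ supported within distance $2$ of the points $\pm y_j\pm z_i$. The functionals $\partial^l(W_c*f^\circ_a)(y_j)$, $l\le\bar k$, are linearly independent. Indeed, a relation would give, for each $j$, an identity $\sum_a\pi_a(\partial)f_a^\circ=0$ with polynomials $\pi_a$. Looking near $z_0$ gives $\pi_0=0$, and then $\pi_1=\pi_2=0$. For small $\lambda$ we can thus find $W_c$ in a fixed finite dimensional space, depending continuously on $(\lambda,\varphi)$, such that
\[
\partial^l(W_c*f_a^\lambda)(y_j)=\eps r^{-l}\varphi_{ja}^{(l)}(0)\qquad(l\le\bar k).
\]
Then $W_c=O(r)$ in every $C^k$, and Taylor's formula gives
\begin{equation}\label{taylor}
\eps^{-1}(W_c*f_a^\lambda)(y_j+r\xi)=\varphi_{ja}(\xi)+O(r)\quad\text{in }C^2(J).
\end{equation}

\noindent{\it Step 5: conclusion.} Let $(\lambda,\varphi,\alpha)$ range over a small closed ball about $(0,\tilde\phi,0)$, in dimension $20+36+1$. Let $W$ be a partial Fourier sum of
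\[
W_\lambda+W_c+\alpha\,\zeta(\,\cdot-L/2).
\]
We take its degree independent of the parameters, and so large that the error is at most $\eps r$ in $C^4$.

Define $\tilde f_a\in g_a+\mathcal H$ to be $f_a^\lambda$ on $B$ and $\eps w_a[\varphi_{ja}]$ on the $j$th tank and sink. Its part in $Q$ has $L^1$ norm $O(\eps r)$. By the location of the supports and Eq.\eqref{taylor}, the projection of $A\tilde f_a$ on $\mathcal H$ is $O(\eps r)$ in $C^2$, where on the cells we use the variable $\xi$. Coercivity gives $\|f_a-\tilde f_a\|_2=O(\eps r)$. Hence $W*(f_a-\tilde f_a)$ is $O(\eps r)$ in $C^2$, and then, by the equation for $f_a$, so is $f_a-\tilde f_a$.

Consider the continuous map sending $(\lambda,\varphi,\alpha)$ to the numbers (B), the numbers (Q), and $\sup_{k\ne0}(-\hat W(k))-\Theta$. As $r\to0$ it converges uniformly to a map that vanishes at the center of the ball. The first part of the limit is a diffeomorphism in $\lambda$, the second is an affine bijection in $\varphi$, and the third is strictly increasing in $\alpha$. The limit is therefore injective, and has degree $\pm1$. For small $r$ our map has a zero in the ball. At this zero Step 2 gives (i), while (ii) and (iii) follow from the estimates above once the ball and $r$ are small enough.\qed

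\end{document}
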